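# OPTIMAL SENSITIVITY TO CP VIOLATION IN $W\gamma$ PRODUCTION

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, at lowest order, how well the momenta in $p\bar p\to\ell^\pm\nu\gamma$ can constrain CP violating $WW\gamma$ couplings. For $\tilde\kappa_\gamma$ we obtain the Fisher information in closed form at each energy and scattering angle. This sets a limit that no observable can pass. For arbitrary parton distributions, the mean of one triple product carries at least $2/5$ of this information, apart from a dilution factor, and needs no neutrino reconstruction. At large transverse momentum we show that the radiation zero partly resolves the neutrino ambiguity, which was thought to remove the leading effect of $\tilde\lambda_\gamma$. The measurable information per event then grows as $(p_T/M_W)^3$ instead of $(p_T/M_W)^2$. We give its exact coefficient and an observable that attains it. In the same limit $\tilde\kappa_\gamma$ is measured parametrically better than its CP conserving partner.

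## 1 Introduction

Dawson, He and Valencia proposed to search for CP violation in $W\gamma$ production by counting events according to the sign of a triple product [1]. They estimated that a 2 TeV $p\bar p$ collider with $10~{\rm fb}^{-1}$ could reach $|\tilde\kappa_\gamma|<0.1$, similar to its reach for the CP conserving coupling $\Delta\kappa_\gamma$. Such direct tests complement the much stronger, but indirect, limits from electric dipole moments [2].

Later work has proceeded by simulation. Other asymmetries were studied in Refs. [3, 4, 5], and Ref. [4] also estimated how much of the interference is measurable. Neural networks improve on a simple angular observable by factors of three to five [6], and ATLAS now uses them [7]. These studies do not determine how much room for improvement remains.

A second question concerns $\tilde\lambda_\gamma$, whose amplitude grows fastest with energy. Panico, Riva and Wulzer showed that its leading interference has opposite signs for the two solutions for the neutrino momentum. They concluded that it cannot be detected in this channel [8], and Ref. [9] reaches the same conclusion about the leading term. The remaining interference is smaller by $M_W/p_T$, which would leave an information per event of order $(p_T/M_W)^2$.

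In this paper we answer both questions analytically. Several ingredients are standard: optimal observables and Fisher information [10], mean values of triple products [11], and the radiation zero [12] with its rapidity dip [13]. It is also known that the two neutrino solutions need not be equally likely [14], and that missing neutrinos need not destroy spin information [15]. To our knowledge the closed form of Eq. (11), the guarantee of Eq. (16), and the high-energy results of Eqs. (22)–(25) are new.

We work at Born level with massless fermions and, like Ref. [1], a narrow $W$ without radiative decays. The couplings are real and are taken one at a time. The photon polarization is not observed. We derive no new experimental limit and do not treat $Z\gamma$ production.

## 2 $p\bar p\to W^\pm\gamma\to\ell^\pm\nu\gamma$

We normalize the couplings as in Ref. [16], writing $M=M_W$ and dropping the subscript $\gamma$:

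$$
{\cal L}=-ie\Big[W^\dagger_\mu W_\nu\big(\Delta\kappa\,F^{\mu\nu}+\tilde\kappa\,\tilde F^{\mu\nu}\big)+\frac{\tilde\lambda}{M^2}W^\dagger_{\rho\mu}W^\mu{}_\nu\tilde F^{\nu\rho}\Big],\qquad \tilde F_{\mu\nu}=\tfrac12\epsilon_{\mu\nu\rho\sigma}F^{\rho\sigma}.
\tag{1}
$$

The overall sign of each coupling will play no role. It suffices to consider $\bar u(p_u)\,d(p_d)\to\ell^-(p_\ell)\,\bar\nu(p_\nu)\,\gamma(k)$, since the $W^+$ reaction follows by CP. With $s=(p_u+p_d)^2$ we define

$$
\begin{gathered}
T=2p_u\!\cdot k,\quad U=2p_d\!\cdot k,\quad \Delta=T+U=s-M^2,\quad A=M^2+U,\quad B=M^2+T,\\
a=2p_u\!\cdot p_\ell,\quad b=2p_d\!\cdot p_\nu,\quad r=\frac{M^2}{s},\quad c=\frac{U-T}{\Delta},\quad Z=\frac{2U-T}{3\Delta}=\frac{1+3c}{6}.
\end{gathered}
\tag{2}
$$

The radiation zero lies at $Z=0$. Let $p$ be the photon transverse momentum and $m=\sqrt{M^2+p^2}$. Then $TU=sp^2$, $AB=sm^2$ and $AU-BT=s\Delta c$.

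We use a frame in which the $W$ has no longitudinal momentum, with axis 1 along the $W$ and axis 3 along the $\bar u$. If $\vec n$ is the lepton direction in the $W$ rest frame, then $p_\ell=\frac12(m+pn_1,\;p+mn_1,\;Mn_2,\;Mn_3)$, and $p_\nu$ follows from $\vec n\to-\vec n$. Hence

$$
a=\frac{A}{2m}(m+pn_1-Mn_3),\qquad b=\frac{B}{2m}(m-pn_1-Mn_3).
\tag{3}
$$

Label $-p_u,-p_d,p_\ell,p_\nu,k$ by $1,\dots,5$. The amplitude for a photon of positive helicity is $\sqrt2\,eg^2/(m_{\ell\nu}^2-M^2+iM\Gamma)$ times

$$
{\cal A}^+=Z\,\frac{\langle13\rangle^2[34]}{\langle15\rangle\langle25\rangle}+\frac{[25][45]}{2\Delta}\Big(\kappa_+\langle13\rangle+\lambda_+\frac{\langle12\rangle[24]\langle34\rangle}{M^2}\Big),
\tag{4}
$$

where $\kappa_\pm=\Delta\kappa\pm i\tilde\kappa$ and $\lambda_\pm=\pm i\tilde\lambda$. The first term is the standard model amplitude ${\cal A}_0^+$ [17]. The others follow by inserting into Eq. (1) the currents $\langle1|\gamma^\mu|2]$ and $\langle3|\gamma^\mu|4]$ and the self-dual field strength $[5|\gamma^\mu\gamma^\nu|5]/(2\sqrt2)$. Their CP conserving versions are given in Ref. [14].

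The other helicity follows by CP, which exchanges $1\leftrightarrow2$, $3\leftrightarrow4$ and the two kinds of bracket. It also exchanges the magnitudes of the quark charges, so that $Z\to-Z$. Using momentum conservation in the form $\langle15\rangle[45]=\langle12\rangle[24]+\langle13\rangle[34]$, we obtain

$$
\frac{{\cal A}^+}{{\cal A}_0^+}=1+\frac{U(1-\rho_+)(\kappa_++\lambda_+\rho_+)}{2Z\Delta},\qquad
\frac{{\cal A}^-}{{\cal A}_0^-}=1-\frac{T(1-\rho_-)(\kappa_-+\lambda_-\rho_-)}{2Z\Delta}.
\tag{5}
$$

Here $|{\cal A}_0^+|^2=Z^2M^2a^2/TU$ and $|{\cal A}_0^-|^2=Z^2M^2b^2/TU$, while $\rho_+=\omega/(M^2a)$ and $\rho_-=\omega^*/(M^2b)$ with

$$
\omega=\langle12\rangle[24]\langle43\rangle[31]=\tfrac12(Ab+Ba-TU)+2i\,\epsilon(p_u,p_d,p_\ell,k)=\tfrac12 sM\,(M-mn_3+ipn_2).
$$

The last form fixes the orientation of axis 2. The partonic cross-section is

$$
d\hat\sigma=\frac{C}{s^2}\,{\cal W}\,dT\,\frac{d\Omega_n}{4\pi},\qquad {\cal W}=|{\cal A}^+|^2+|{\cal A}^-|^2,\qquad C=\frac{\alpha G_F{\cal B}}{\sqrt2},
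\tag{6}
$$

where ${\cal B}$ is the leptonic branching ratio. We absorb CKM factors into the parton distributions. From Eq. (5), the standard model term and the coefficients of the three couplings are

$$
\begin{aligned}
{\cal W}_0&=Z^2M^2\,\frac{a^2+b^2}{sp^2},\\
{\cal W}_{\tilde\kappa}&=\frac{ZMn_2}{2p\Delta}\,(aU-bT),\\
{\cal W}_{\tilde\lambda}&=\frac{Zcs\,n_2}{2p}\,(M-mn_3)-{\cal W}_{\tilde\kappa},\\
{\cal W}_{\Delta\kappa}&=\frac{ZM(mn_3-M)}{2p^2\Delta}\,(aU-bT)+\frac{ZM^2}{\Delta}\Big(\frac{a^2}{T}-\frac{b^2}{U}\Big).
\end{aligned}
\tag{7}
$$

As a check we average over $\vec n$, which we denote by $\langle\;\rangle$. This gives $\langle{\cal W}_0\rangle=Z^2M^2(T^2+U^2+2sM^2)/(3TU)$ and $\langle{\cal W}_{\Delta\kappa}\rangle=-M^2Zc/3$. The coefficient of $\Delta\kappa^2$ or $\tilde\kappa^2$ averages to $[s(T^2+U^2)+4M^2TU]/(24\Delta^2)$. These reproduce Ref. [12]. The last one integrates to the quadratic cross-section $\hat\sigma_2=C(1-r^2)/36$.

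Now let $d\sigma=d\sigma_0+\xi\,d\sigma_\xi+\dots$ for a coupling $\xi$, and let $L$ be the integrated luminosity. The sum of a weight $w$ over events measures $\xi$ with variance $1/I[w]$, where

$$
I[w]=L\,\frac{\big(\int w\,d\sigma_\xi\big)^2}{\int w^2\,d\sigma_0}\;\le\;L\int\frac{(d\sigma_\xi)^2}{d\sigma_0}\equiv I_{\max}.
\tag{8}
$$

The inequality is that of Schwarz, and it is saturated by $w=d\sigma_\xi/d\sigma_0$. By the Cramér–Rao theorem no locally unbiased estimator does better [10]. We evaluate $I_{\max}$ with all parton momenta known, so that cuts, smearing, backgrounds and the loss of the neutrino can only reduce it. For large samples the 95% confidence level bound is $|\xi|<1.96/\sqrt I$.

For $\tilde\kappa$, Eq. (7) gives

$$
\frac{{\cal W}_{\tilde\kappa}^2}{{\cal W}_0}=\frac{s\,n_2^2}{4\Delta^2}\,\frac{(aU-bT)^2}{a^2+b^2}.
\tag{9}
$$

The quark charges, the radiation zero, and the soft and collinear singularities have all cancelled.

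For any $f(n_1,n_3)$, projection onto the unit disc shows that $\langle n_2^2f\rangle=\frac13\langle f\rangle_{\rm ball}$. In the second average $\vec n$ is uniform in the unit ball. The partonic information per unit luminosity is therefore

$$
\hat I(s)=\frac{C}{12}(1-r)\,\bar F(r),\qquad F=\frac1{\Delta^2}\Big\langle\frac{(aU-bT)^2}{a^2+b^2}\Big\rangle_{\rm ball},
\tag{10}
$$

where the bar denotes the average over $-1\le c\le1$.

To compute $F$ we write

$$
\frac{(aU-bT)^2}{a^2+b^2}=\frac{T^2+U^2}{2}-\frac12\,{\rm Re}\Big[(T-iU)^2\,\frac{a+ib}{a-ib}\Big].
$$

By Eq. (3), $2(a-ib)=z_0-\vec z\cdot\vec n$, with $z_0=A-iB$ and $\vec z=[A(-p,0,M)-iB(p,0,M)]/m$. This vector satisfies $\vec z\cdot\vec z^{\,*}=|z_0|^2$ and $R^2\equiv\vec z\cdot\vec z=z_0^2+4iTU$. For real $\vec z$, slicing the ball gives

$$
\langle f(\vec z\cdot\vec n)\rangle_{\rm ball}=\frac34\int_{-1}^1(1-h^2)f(Rh)\,dh,\qquad
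\langle\vec n\,f(\vec z\cdot\vec n)\rangle_{\rm ball}=\frac{\vec z}{R^2}\langle(\vec z\cdot\vec n)\,f(\vec z\cdot\vec n)\rangle_{\rm ball}.
$$

For polynomial $f$ these identities extend to complex $\vec z$. They then hold for $f(u)=1/(z_0-tu)$ at small $t$, and by analyticity for all $0\le t<1$. Indeed, ${\rm Re}(z_0-t\vec z\cdot\vec n)>0$ in the ball. Also $z_0-tRh\neq0$, because $R^2/z_0^2$ is real only for $A=B$, where it is less than one. Dominated convergence allows $t\to1$, and we find

$$
\begin{aligned}
F&=\frac{1+c^2}{4}-{\rm Re}\Big[\frac{(T-iU)^2}{2\Delta^2R^2}\big(|z_0|^2+4iTU\,z_0^*K\big)\Big],\\
K&=\Big\langle\frac1{z_0-\vec z\cdot\vec n}\Big\rangle_{\rm ball}=\frac{3}{2R^3}\Big[z_0R+2iTU\ln\frac{z_0+R}{z_0-R}\Big].
\end{aligned}
\tag{11}
$$

The logarithm is on its principal branch, and the singularity at $R=0$ is removable. Equations (10) and (11) give the exact optimum. At threshold they reduce to $F=c^2/2$.

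Simple bounds on $F$ are also useful. The ball averages of $a$ and $a^2$ are $A/2$ and $3A^2/10$, and likewise for $b$. We apply $\langle X^2/Y\rangle\ge\langle X\rangle^2/\langle Y\rangle$ with $Y=a^2+b^2$, first to $X=aU-bT$ and then to $X=aT+bU$. The squares of these two choices add up to $(T^2+U^2)Y$, so we obtain a bound from each side:

$$
\frac{5c^2}{3d}\le F\le\frac{5c^2}{3d}+\frac{1+c^2}{12},\qquad d=\frac{2(A^2+B^2)}{s^2}=(1+r)^2+(1-r)^2c^2.
\tag{12}
$$

Since $1+c^2\le d\le4$, we have $1/d\le(5+c^2-d)/[4(1+c^2)]$. Averaging over $c$ gives

$$
\bar F\le\frac19+\frac53\Big[1-\frac\pi4-\Big(\frac56-\frac\pi4\Big)r-\frac{r^2}{12}\Big]\le\frac58-\frac{P(r)}{160},\qquad P(r)=23+14r+23r^2.
\tag{13}
$$

The second inequality holds because the difference of its two sides is concave in $r$, positive at $r=0$ and zero at $r=1$. In particular $\bar F<0.47$, so $I_{\max}<1.41\,L\sigma_2$ at any hadron collider, where $\sigma_2$ is the uncut quadratic cross-section.

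We next show that much of this information is accessible without the neutrino. We weight each event by the triple product of Ref. [1] itself, instead of by its sign:

$$
O=\frac{2Q_\ell}{M^2}\,\hat p_{\rm beam}\cdot(\vec p_\gamma\times\vec p_\ell)=\pm\frac{p\,n_2}{M}.
\tag{14}
$$

The lepton charge $Q_\ell$ makes the sum over events CP-odd at a $p\bar p$ collider. The sign in the last form reverses when the quark and antiquark come from the opposite beams.

The ball moments above give $\langle O{\cal W}_{\tilde\kappa}\rangle=\pm sZc/12$ and $\langle O^2{\cal W}_0\rangle=sZ^2d/20$. Since $\overline{Zc}=1/6$ and $\overline{Z^2d}=P/135$,

$$
\int O\,d\hat\sigma_{\tilde\kappa}=\pm\frac{C}{72}(1-r),\qquad \int O^2\,d\hat\sigma_0=\frac{C}{2700}(1-r)P(r).
\tag{15}
$$

Let $\Lambda_\pm(s)$ be the parton luminosities per unit $\ln s$ for the two orientations. Let $\langle\!\langle\;\rangle\!\rangle$ denote the average with weight $(\Lambda_++\Lambda_-)(1-r)\,ds/s$, and let $J$ be the total weight. The dilution from the unknown orientation is $D=\langle\!\langle(\Lambda_+-\Lambda_-)/(\Lambda_++\Lambda_-)\rangle\!\rangle$. Then

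$$
I[O]=LCJ\,\frac{25D^2}{48\langle\!\langle P\rangle\!\rangle},\qquad I_{\max}=LCJ\,\frac{\langle\!\langle\bar F\rangle\!\rangle}{12}.
$$

Equation (13) implies $\langle\!\langle P\rangle\!\rangle\langle\!\langle\bar F\rangle\!\rangle\le\max_P\,P(5/8-P/160)=125/8$. Therefore

$$
\frac25\,D^2\,I_{\max}\;\le\;I[O]\;\le\;I_{\max}.
\tag{16}
$$

This holds over the full phase space, for arbitrary parton distributions. No analysis can improve on the bound from $O$ by more than a factor $1.6/|D|$, even with access to the neutrino momentum. The sign asymmetry has no such guarantee, because its variance diverges as the photon cut is removed while its mean stays finite. At a $pp$ collider $D=0$, so $O$ is not useful there, but $I_{\max}$ remains the limit.

For a rough illustration we take $\Lambda_\pm\propto s^{-2/3}$, which is a model and not a fit. It gives $\langle\!\langle r\rangle\!\rangle=1/4$, $\langle\!\langle r^2\rangle\!\rangle=5/44$ and $LCJ=(27\alpha/20\pi)N_W$, where $N_W$ is the number of inclusive $W\to\ell\nu$ events. For the machine of Ref. [1], $N_W\approx2\times10^7$ in one lepton flavor. Without cuts we find at the 95% confidence level

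$$
|\tilde\kappa|\lesssim0.06/|D|\quad\text{from }O,
\tag{17}
$$

while Eq. (13) shows that no analysis can reach below about $0.04$.

Comparison with earlier numbers requires care. Equation (3) of Ref. [1] has the form of ${\cal W}_{\tilde\kappa}$ but is twice as large. Table I of Ref. [3] implies $\sigma_2\approx490$ fb per charge, against 110 fb in our model. Both suggest a normalization of the coupling about twice ours, which we have checked against Ref. [12]. The ratio $I/(L\sigma_2)$ is free of this ambiguity. It is $0.25$ for the sign asymmetry simulated with cuts in Ref. [3]. In our uncut model it is $0.52D^2$ for $O$, and at most $1.04$ for any observable.

## 3 $p\bar p\to W^\pm\gamma$ at large transverse momentum

We now compute the information $I_{\rm vis}$ that is contained in the measured momenta. For one orientation of the partons,

$$
d\sigma=\frac{C\,\Phi}{s^2}\,{\cal W}\,dp^2\,dy_\gamma\,dy_W\,\frac{d\Omega_n}{4\pi},\qquad \Phi=x_1f_{\bar u}(x_1)\,x_2f_d(x_2),
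\tag{18}
$$

and $c=m\sinh y/(m\cosh y+p)$ with $y=y_\gamma-y_W$.

The lepton and photon momenta fix $p$, $y_\gamma$, $y_\ell$, $n_1$ and $n_2$. The two neutrino solutions are exactly $n_3=\pm|n_3|$. They have equal Jacobians, and

$$
y_\pm=y_\gamma-y_\ell\pm\delta,\qquad \delta={\rm artanh}\frac{M|n_3|}{m+pn_1}.
\tag{19}
$$

We take $\mu=M/p\to0$ at fixed $y_\gamma$ and fixed ratio of $p$ to the collider energy. With $x=(1+n_1)/2$, we keep events with $x_0\le x\le1-x_0$ and $|y_\gamma-y_\ell|\le Y$, for fixed $x_0>0$ and $Y>\ln2$. We assume that $\Phi$ is smooth and positive in this region. In this section $I_{\max}$ refers to the same region.

In this limit $a/U=x+O(\mu)$, $b/T=1-x+O(\mu)$ and $\delta=\mu|n_3|/(2x)+O(\mu^3)$. The zero of $Z$ lies at $y_0=-\ln2+O(\mu^2)$, where its slope in $y$ is $Z'=2/9+O(\mu^2)$.

For each coupling we write

$$
\Phi{\cal W}_0/s^2=Z^2h,\qquad \Phi{\cal W}_\xi/s^2=Zg,
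$$

without expanding $Z$. Once overall powers of $M$ and $p$ are removed, Eq. (7) shows that $g$ and $h$ are smooth in $\mu$, $y$ and $\vec n$, and that $h$ is bounded away from zero. At $\mu=0$, $h$ is independent of $n_3$. The function $g$ is even in $n_3$ for $\tilde\kappa$, and odd for $\tilde\lambda$ and $\Delta\kappa$. The oddness for $\tilde\lambda$ is the cancellation found in Ref. [8].

By Eq. (8), the visible information density on the hemisphere $n_3>0$ is

$$
H=\frac{(Z_+g_++Z_-g_-)^2}{Z_+^2h_++Z_-^2h_-+h_b},
\tag{20}
$$

where the subscripts $\pm$ label the two solutions. We have allowed for an additional smooth rate $h_b\geq0$ that fills the zero. With $v=y_\gamma-y_\ell-y_0$, we parameterize it as $h_b=2Z'^2h\,\vartheta^2[1+O(|v|+\mu)]$, where $\vartheta$ is at most of order one.

Consider first an odd coupling. Then $g_\pm=\pm g+O(\mu)$ and $h_\pm=h+O(\mu)$, so

$$
\sqrt H=\frac{|g|}{\sqrt h}\,\frac{|Z_+-Z_-|}{\sqrt{Z_+^2+Z_-^2+h_b/h}}+O(\mu).
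$$

The error is uniform, including at the zero, because each error term in the numerator of Eq. (20) carries a factor $Z_+$ or $Z_-$. The slope of $Z$ is bounded above and below, so

$$
\begin{aligned}
Z_+-Z_-&=2Z'\delta\,[1+O(|v|+\mu)],\\
Z_+^2+Z_-^2+h_b/h&=2Z'^2(v^2+\delta^2+\vartheta^2)\,[1+O(|v|+\mu)].
\end{aligned}
$$

The last bracket is bounded away from zero. It follows that

$$
H=2\Big(\frac{g^2}{h}\Big)_{v=0}\,\frac{\delta^2}{v^2+\delta^2+\vartheta^2}+O\Big(\mu^2+\frac{\mu\,\delta}{\sqrt{v^2+\delta^2}}\Big).
\tag{21}
$$

If the neutrino were known and $\vartheta=0$, the density would be $2g^2/h$. A Lorentzian fraction of it thus survives, and this fraction reaches one at the center of the dip. The reason is that near $v=\pm\delta$ one of the two solutions is almost forbidden, so an observed event almost certainly belongs to the other.

On integration over $v$, the error in Eq. (21) contributes $O(\mu^2\ln\mu^{-1})$. Extending the Lorentzian to the whole line costs $O(\mu^2)$. Hence

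$$
\frac{dI_{\rm vis}}{dp^2dy_\gamma}=LC\,\frac{\Phi}{s^2}\Big\langle\frac{{\cal W}_\xi^2}{{\cal W}_0}\,\frac{\pi\delta^2}{\sqrt{\delta^2+\vartheta^2}}\Big\rangle_{c=-1/3}+O(\mu^2\ln\mu^{-1})\,\frac{dI_{\max}}{dp^2dy_\gamma}.
\tag{22}
$$

For $\vartheta\lesssim\mu$ the surviving fraction is of order $\mu$, rather than $\mu^2$.

The opposite parton orientation, with density $\Phi'$, is one source of $h_b$. It gives

$$
\vartheta^2=\frac{9\Phi'}{4\Phi}\,\frac{4x^2+(1-x)^2}{x^2+4(1-x)^2}.
$$

Its own interference is also odd, and adds only $O(\mu\vartheta^2)$ inside the square in Eq. (20). This is within the error already allowed. Equation (22) therefore applies to $pp$ collisions too, at boosts where $\Phi'\ll\Phi$.

We evaluate Eq. (22) for $\tilde\lambda$ with $\vartheta=0$. At the zero, $T=2s/3$, $U=s/3$ and $s=9p^2/2$, so

$$
\frac{{\cal W}_{\tilde\lambda}^2}{{\cal W}_0}=\frac{s^2\,n_2^2n_3^2}{18M^2\,[x^2+4(1-x)^2]}.
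$$

The average of $n_2^2|n_3|^3$ around axis 1 is $(4/15\pi)[4x(1-x)]^{5/2}$. Letting $x_0\to0$ after $\mu\to0$, and setting $t=x/(1-x)$, we are left with

$$
\int_0^1\frac{x^{3/2}(1-x)^{5/2}}{x^2+4(1-x)^2}\,dx=\int_0^\infty\frac{t^{3/2}\,dt}{(1+t)^4(t^2+4)}=\frac{(353-272)\,\pi}{10^4}.
$$

The two terms come from the poles at $t=-1$ and $t=\pm2i$. The result is

$$
\frac{dI_{\rm vis}(\tilde\lambda)}{dp\,dy_\gamma}\simeq\frac{12\pi}{3125}\,\frac{LC\,\Phi}{M},
\tag{23}
$$

with $\Phi$ evaluated at the zero.

The number of standard model events per unit $p$ and $y_\gamma$ is of order $LC\Phi M^2/p^3$. The information per event thus grows as $(p/M)^3$, and no observable does better. The optimal weight is the ratio of the summed interference to the summed rate. By the estimates that led to Eq. (21), the leading term is attained by

$$
w=\frac{n_2\,|n_3|\,\delta}{[x^2+4(1-x)^2]\,(v^2+\delta^2+\vartheta^2)},
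$$

which depends only on measured momenta.

If the zero is filled at a fixed level, the denominator of Eq. (20) is bounded below and the growth reverts to $(p/M)^2$. The leading term is explicit in this case as well. Set $\Psi(y)=\Phi Zc/s$ at fixed $p$ and $y_\gamma$. Averaging Eq. (7) over the two solutions of Eq. (19) gives

$$
\frac12\sum_\pm\frac{\Phi{\cal W}_{\tilde\lambda}}{s^2}=\frac{\mu n_2}{2}\Big[\Psi-\frac{n_3^2}{2x}\frac{d\Psi}{dy}\Big]-\frac{\Phi{\cal W}_{\tilde\kappa}}{s^2}+O(\mu^2/p^2),
\tag{24}
$$

evaluated at $y=y_\gamma-y_\ell$. Summing over orientations and dividing by the standard model rate yields the optimal weight. The derivative term does not vanish at $Z=0$, which is the origin of Eq. (23).

Equation (23) is an asymptotic statement. Its coefficient is small, and we expect the terms of Eq. (24) away from the dip to dominate below transverse momenta of order a TeV. QCD radiation also fills the zero [14], and a Gaussian confidence interval requires many events in the dip. We therefore do not claim an improved LHC projection from it.

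Finally we compare $\tilde\kappa$ with $\Delta\kappa$, for one orientation and $h_b=0$. At leading order Eq. (7) shows that ${\cal W}_{\Delta\kappa}$ is ${\cal W}_{\tilde\kappa}$ with $n_2$ replaced by $n_3$. The two couplings thus have the same $I_{\max}$, up to relative corrections $O(\mu)$.

For $\tilde\kappa$, however, $g$ is even, and Eq. (20) becomes

$$
H=\frac{g^2}{h}\Big[2-\frac{(Z_+-Z_-)^2}{Z_+^2+Z_-^2}\Big]+O(\mu).
$$

The second term in the bracket integrates to $O(\mu)$, as before. The coupling $\Delta\kappa$ instead obeys Eq. (22), with a nonzero coefficient. We conclude that

$$
I_{\rm vis}(\tilde\kappa)=I_{\max}(\tilde\kappa)\,[1-O(M/p)],\qquad \frac{I_{\rm vis}(\tilde\kappa)}{I_{\rm vis}(\Delta\kappa)}\propto\frac{p}{M}.
\tag{25}
$$

The optimum of Section 2 is therefore attainable at large $p$ from measured momenta alone. For effects linear in the couplings, the CP violating one is then parametrically easier to measure than the CP conserving one.

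## 4 Conclusions

We have found the exact Born-level limit on the sensitivity of leptonic $W\gamma$ production to $\tilde\kappa_\gamma$. The mean triple product comes within a factor $1.6/|D|$ of this limit for any parton distributions, and at large transverse momentum the limit itself is attainable. In that regime the comparable sensitivities to $\tilde\kappa_\gamma$ and $\Delta\kappa_\gamma$ reported in Refs. [1, 3] give way to a parametric advantage for the CP violating coupling.

For $\tilde\lambda_\gamma$, the cancellation between the two neutrino solutions fails near the radiation zero. As long as the zero is not filled, the measurable information per event grows as $(p_T/M_W)^3$, with the coefficient given in Eq. (23). Turning these results into experimental limits will require QCD corrections and detector effects, which we have not included.
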